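# Topological complexity and the cofibre of the diagonal for two-cell complexes: exact values and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=S^p\cup_\alpha e^{q+1}$, and let $C_X$ be the cofibre of the diagonal of $X$. We compute both $\mathrm{TC}(X)$ and $\mathrm{cat}(C_X)$ for every $\alpha$ with $2\le p<q\le 4p-4$. This removes the exceptional case from the theorem of González, Grant and Vandembroucq, which covers $q\le 3p-3$. We also construct a complex with $p=4$ and $q=16$ for which $\mathrm{TC}(X)=3$ and $\mathrm{cat}(C_X)=2$. So the two invariants can differ for simply connected spaces.

## 1. Introduction

Write $C_X=(X\times X)/\Delta X$. Topological complexity and Lusternik–Schnirelmann category are normalized to vanish on a point.

### Previous results

García-Calcines and Vandembroucq [GV2] proved $\mathrm{TC}(X)=\mathrm{cat}(C_X)$ for several classes of spaces. For two-cell complexes $X=S^p\cup_\alpha e^{q+1}$, the best previous results are due to González, Grant and Vandembroucq.

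* The equality holds if $p=q=1$ or $p\le q\le 3p-3$, except possibly when $p$ is even and the Hopf invariant of $\alpha$ has order 3 [GGV2, Theorem 1.1].
* Suppose that $2p-1<q\le 3p-3$ and that the Hopf invariant $h$ is nonzero. Then $\mathrm{TC}(X)\ge3$ if $(2+(-1)^p)h\neq0$, and $\mathrm{TC}(X)=4$ if and only if $(4+2(-1)^p)h^2\ne0$ [GGV1]. That paper also has partial results for larger $q$ when the Hopf invariant is carried by the bottom cell.

The equality fails for non-orientable surfaces of genus at least 2 [D, CV]; see [GJ] for a recent account. I know of no earlier simply connected counterexample.

### New results

Let $\pi^s_*$ be the ring of stable stems. Let $a_j\in\pi^s_{q-1-j(p-1)}$ be the stabilized $j$-th James–Hopf invariant of $\alpha$, so that $a_1$ is the stable class of $\alpha$. Put
$$N=\pi^s_{q-3p+2},\qquad N_0=\{m\in N: a_2m=0\}.$$

**Theorem A.** *Let $X=S^p\cup_\alpha e^{q+1}$ with $2\le p<q\le 4p-4$.*

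1. *Suppose that $a_3=0$, that $3a_2=0$, and that either $a_2=0$ or $q$ is odd. Then $\mathrm{TC}(X)=\mathrm{cat}(C_X)=2$.*
2. *In all other cases both invariants lie in $\{3,4\}$, and*
$$\mathrm{cat}(C_X)=3\iff a_3^2=0\ \text{ and }\ 6a_2^2\in a_1N,$$
$$\mathrm{TC}(X)=3\iff a_3^2=0\ \text{ and }\ 6a_2^2\in a_1(3N+N_0).$$

**Corollary B.** *In this range, $\mathrm{TC}(X)=\mathrm{cat}(C_X)$ under any one of the following conditions: $q\le3p$; $p$ is odd; $q$ is even; $a_2^2$ has finite order not divisible by 9. In particular, [GGV2, Theorem 1.1] holds with no exception.*

**Theorem C.** *Let $\alpha=\nu_4\circ\sigma'\circ\eta_{14}^2\in\pi_{16}(S^4)$, in Toda's notation, and let $X=S^4\cup_\alpha e^{17}$. Then $\mathrm{TC}(X)=3$ and $\mathrm{cat}(C_X)=2$.*

Thus the bound $4p-4$ in Corollary B cannot be replaced by $4p$. The dimensions $4p-3\le q\le4p-1$ are not treated here. I also do not know whether the stable stems contain elements that distinguish the two conditions in Theorem A(2).

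Theorem A settles the following cases raised in the literature.

* For $\alpha=[\iota_6,\iota_6]\circ\alpha_1\in\pi_{14}(S^6)$, both invariants equal 3. These are the first dimensions left open in [GGV2].
* For $p\ge8$ even and $\alpha=[\iota_p,\iota_p]\circ\beta_1$, with $\beta_1\in\pi_{10}^s$ of order 3, we get $\mathrm{cat}(X)=\mathrm{TC}(X)=2$. Problem (a) of [GGV1] asks whether this can happen with $q>2p-1$.
* For $S^2\cup_{\eta^2}e^5$, named there as the smallest open case, both invariants equal 3.

## 2. Tools

Throughout, $2\le p<q$, $B=S^p\subset X$ and $C=C_X$. Put
$$Z_2=(X\vee X)\cup(B\times B),\qquad Z_3=(X\times B)\cup(B\times X).$$

A section of a fibration over a space mapping to its base means a section of the pullback. Given a section over $L$ and a cone attachment $L\cup CW$, trivializing over $CW$ gives a map from $W$ to the fibre. We call this map the *obstruction*. It is null exactly when the section extends.

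### 2.1 The two fibrations

Let $J^n$ denote the $(n+1)$-fold join, taken fibrewise for fibrations. Put
$$F_n(Y)=J^n\Omega Y\simeq\Sigma^n(\Omega Y)^{\wedge(n+1)}.$$
If $Y$ is $(p-1)$-connected, then $F_n(Y)$ is $((n+1)p-2)$-connected. An $r$-connected map of such spaces induces an $(np+r-1)$-connected map on $F_n$. For $n\ge 1$, the fibre inclusion of a fibrewise join is injective on homotopy groups [GGV1, §4.1].

Let $G$ be a topological group model of $\Omega X$, and let $P\to X$ be the universal $G$-bundle. The free path fibration is equivalent to $Q=(P\times P)/G\to X\times X$. On fibres, $P\times P\to Q$ is $(x,y)\mapsto xy^{-1}$. The two factors of $X\times X$ act on the fibre $G$ by left and right translation. Interchanging the factors acts by inversion, which we denote by $\chi$. Over the diagonal, $Q$ has the *constant section*, given by constant paths.

Put $E_n=J^nQ$. Then $\mathrm{TC}(X)\le n$ if and only if $E_n$ has a section [Sch].

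Let $E_n'$ be the pullback to $X\times X$ of the $n$-th Ganea fibration of $C$. There is a fibrewise map $E_n\to E'_n$ which on fibres is $F_n(j)$, where $j:X\to C$ is the inclusion of the first axis [GV2; GGV2, §3]. It takes the constant section to a constant map.

If $\mathrm{TC}(X)\le n$ or $\mathrm{cat}(C)\le n$, then $E'_n$ has a section. Conversely, a section of $E_n'$ restricts over the diagonal to a map $X\to F_n(C)$. If that map is null, the section descends to $C$, and $\mathrm{cat}(C)\le n$. In particular,
$$\text{for } q\le4p-4 \text{ and } n\ge3:\qquad \mathrm{cat}(C)\le n\iff E_n'\text{ has a section}.\tag{1}$$

We have $C_B\simeq S^p\cup_{[\iota,\iota]}e^{2p}$ [GV1, Proposition 28]. By homology, $C$ is obtained from $X\cup_{[\iota,\iota]}e^{2p}$ by attaching cells of dimension at least $p+q+1$. Hence
$$F_n(j)\text{ is }((n+2)p-2)\text{-connected}.\tag{2}$$
If $p$ is odd, then $2[\iota,\iota]=0$, so $X$ is a retract of $X\cup e^{2p}$ after inverting 2. Hence
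$$\text{for } p\text{ odd and } i<(n+1)p+q-1,\quad F_n(j)\text{ is injective on }\pi_i^s[\tfrac12].\tag{3}$$

We also use two standard facts.

* If $Y$ is $(p-1)$-connected and $r\geq p$, then $\Omega(Y\cup_\gamma e^{r+1})$ is obtained from $\Omega Y$ by attaching an $r$-cell along the adjoint of $\gamma$, and then cells of dimension at least $r+p-1$.
* For $f:S^r\to\Sigma K$, the reduced diagonal of the cone of $f$ is, up to sign, the pinch map followed by the suspended second James–Hopf invariant $S^{r+1}\to\Sigma K\wedge\Sigma K$ [BS, §5].

### 2.2 Stable notation

By the James splitting, $\pi_*\Sigma^\infty_+\Omega B$ is free over $\pi^s_*$ on the powers of a primitive class $u$ of degree $p-1$. The adjoint of $\alpha$ has stable class
$$a(u)=\sum_{j\ge1}a_ju^j=b(u)u,\qquad\text{where } b(u)=\sum_{j\ge 1} a_ju^{j-1}.$$
This fixes the signs of the $a_j$. If $q\le4p-4$, then $a_j=0$ for $j\ge4$.

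The class $a(u)$ is spherical, hence primitive. The coefficients of $u\otimes u$ and $u\otimes u^2$ in its coproduct give
$$2a_2=3a_3=0\ \ (p\text{ odd}),\qquad a_3=0\ \ (p\text{ even}).\tag{4}$$
For $p$ even, the adjoint of $[\iota,\iota]$ has stable class $\pm[u,u]=\pm2u^2$. So in that case
$$2u^2=0\quad\text{in }\pi^s_*(\Omega C).\tag{5}$$

For a pointed space $A$, collapsing the proper faces of the join gives a map $c:J^nA\to\Sigma^n(A^{n+1})_+$. Stably, $c$ is the inclusion of the summand $\Sigma^nA^{\wedge(n+1)}$ that is killed by forgetting any coordinate. For $n=0$ we take this as the definition of $c$.

We use $c$ to write stable classes in joins as tensors. Let $u_i$ be $u$ in the $i$-th coordinate, and put
$$U=u_0+\dots+u_n,\qquad z=u_0\cdots u_n.$$
Then $\pi^s_*F_n(B)$ is free over $\pi_*^s$ on the monomials divisible by $z$. Distinct $u_i$ commute for $p$ odd and anticommute for $p$ even.

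The difference of the two projections gives a stable retraction $C\to X$ of $j$. Together with the evaluation $\Sigma\Omega C\to C$, it gives a stable map
$$\varepsilon_n:\Sigma F_n(C)\to X^{\wedge(n+1)}.$$
This map sends $z$ to the bottom cell, up to sign, and kills all other monomials.

### 2.3 Products of sections

The next lemma is a form of the product formula of [GGV1], which builds on Iwase's method [I]. We need it stably, rather than in homology, so we include the proof.

The join $J^nG$ is the realization of the topological poset $\{0,\dots,n\}\times G$, in which $(i,x)<(i',x')$ means $i<i'$. The poset map $((i,x),(i',y))\mapsto(i+i',xy^{-1})$ gives a map
$$\mu:J^nG\times J^lG\to J^{n+l}G.$$
In the same way we get a fibrewise map $\mu:J^nP\times J^lP\to E_{n+l}$.

Regard $CJ^nG$ as the cone in $J^{n+1}G$ whose vertex is the identity element of the last factor. Then $\mu$ restricts to
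$$\Phi:J^nG*J^lG=(CJ^nG\times J^lG)\cup(J^nG\times CJ^lG)\longrightarrow J^{n+l+1}G.$$
This map is natural in the group $G$.

**Lemma 1.**

(a) *Let $Y=L\cup CW$ and $Y'=L'\cup CW'$ map to $X$. Suppose given sections of $J^nP$ over $L$ and of $J^lP$ over $L'$, with obstructions $H$ and $H'$. Then $\mu$ gives a section of $E_{n+l+1}$ over $(Y\times L')\cup(L\times Y')$, whose obstruction on $CW\times CW'$ is $\Phi(H*H')$.*

(b) *Stably, $\Phi=\pm\sum_\gamma\operatorname{sgn}(\gamma)\gamma_*$. Here $\gamma=((i_r,j_r))_r$ runs over the lattice paths from $(0,0)$ to $(n+1,l+1)$, with their shuffle signs, and $\gamma_*$ is induced by*
$$(x_0,\dots,x_n;y_0,\dots,y_l)\mapsto(x_{i_r}y_{j_r}^{-1})_{0\le r\le n+l+1},\qquad x_{n+1}=y_{l+1}=1.$$

(c) *On tensor products of primitive classes, $\Phi$ is the signed shuffle product, up to an overall sign.*

*Proof.* (a) Extend the two sections to $J^{n+1}P$ and $J^{l+1}P$ by coning off $H$ and $H'$, and apply $\mu$. On the boundary of $CW\times CW'$, the resulting section is $\Phi(H*H')$ by definition.

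(b) The disc $(\Delta^{n+1}\times\Delta^l)\cup(\Delta^n\times\Delta^{l+1})$ is triangulated by the lattice paths with their last vertex omitted. Each top simplex maps homeomorphically onto $\Delta^{n+l+1}$, with orientation given by the shuffle sign. Since $c$ collapses all lower simplices, $c\Phi$ is the sum of these contributions.

(c) We may project to $G^{\wedge(n+l+2)}$. Each primitive factor goes to one coordinate in which its variable occurs, and every coordinate must receive a factor. Working backwards from the last coordinate, coordinate $r$ must receive the factor whose index increases at that step. So each path contributes exactly its shuffle. Inversion acts on primitive classes by $-1$. ∎

Let $L=\Sigma K\to X$ have adjoint $k:K\to G$. Coning off $k$ gives the *canonical section* $\kappa_L$ of $J^1P$ over $L$. For two such suspensions, put $s_{L,L'}=\mu(\kappa_L\times\kappa_{L'})$. This is a section of $E_2$ over $L\times L'$.

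On the diagonal, $\mu$ pairs each vertex of an edge only with itself. So for any section $\kappa$ of $J^1P$,
$$\mu(\kappa\times\kappa)\text{ is homotopic to the constant section over the diagonal.}\tag{6}$$

Let $V$ be a suspension and $\phi:V\to B$ a map. Working with the universal bundle of $B$, let $H(\phi)\in[V,F_1(B)]$ be the difference between $\phi^*\kappa_B$ and $\kappa_V$. Then $H(\alpha)$ is the Berstein–Hilton Hopf invariant [BH]. Its image in $F_1(X)$ is the obstruction to extending $\kappa_B$ over $X$.

Suppose that $\dim V\le3p-3$. The sections $(\phi\times1)^*s_{B,L}$ and $s_{V,L}$ agree on $*\times L$. On $V\times *$ they are homotopic by an essentially unique homotopy. Their difference is
$$\pm\Phi(H(\phi)*k)\in[V\wedge L,F_2(X)].\tag{7}$$
This follows from Lemma 1(a), applied to the mapping cylinder $(B\vee V)\cup_{\phi-1}CV$ and to $L=*\cup CK$.

### 2.4 Changing a section

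In the next lemma, $m$ is a homotopy class that comes from $F_n(B)$.

**Lemma 2.**

(a) *Alter a section of $E_n$ over $(X\times*)\cup(B\times B)$ by $m$ on the cell $e^{q+1}\times *$. The stable obstruction on the top cell of $X\times B$ changes by $\pm mU$.*

(b) *Alter a section over $Z_3$ by $m$ on $e^p\times e^{q+1}$. The stable obstruction on the top cell of $X\times X$ changes by $\pm b(U)m$. For the cell $e^{q+1}\times e^p$, the change is $\pm\chi(b(U)\chi m)$.*

(c) *The stable class of $H(\alpha)$ is $\pm(b(U)-b(u_0))u_0$.*

*Proof.* A parametrized spectrum $M$ over $B$ is the same as a module over $\Sigma^\infty_+\Omega B$ [LM]. Both $H^*(B,*;M)$ and $H^*(S^q,*;\alpha^*M)$ are shifts of $\pi_*M$. By the Yoneda lemma, $\alpha^*$ is multiplication by an element of $\pi_*\Sigma^\infty_+\Omega B$.

The coboundaries from $H^*(*;M)$ to these two groups are multiplication by $\pm u$ and $\pm a(u)$, by the Wang sequence. Right multiplication by $u$ is injective, so $\alpha^*=\pm b(u)$. Thus the coboundary from the 0-cell of $X$ to its $p$-cell is the action of $\pm u$. The coboundary from the $p$-cell to the $(q+1)$-cell is the action of $\pm b(u)$.

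Altering a section by $m$ changes the stabilized obstruction by the coboundary of $m$, with coefficients in the fibrewise fibre of $\Sigma^\infty_+F_n(X)\to S^0$. The two factors of $X\times X$ act by diagonal left and right translation. This gives (a) and (b).

For (c), apply $c$ fibrewise. A canonical section over $\Sigma K$ becomes a class with coefficients in $\Sigma\Sigma^\infty_+(\Omega B)^2$. In the trivialization over the cone, it is represented by $x\mapsto(k(x),1)$. So $\kappa_B$ gives $\pm u_0$ and $\kappa_{S^q}$ gives $\pm a(u_0)$. Therefore
$$H(\alpha)=\pm b(U)u_0\pm b(u_0)u_0.$$
This must vanish when $u_1=0$. So either the signs are opposite, or $2a(u)=0$ and the signs do not matter. ∎

## 3. The lower bound 3

**Proposition 3.**

(a) *If $3a_2\ne0$, or $a_i\ne0$ for some $i\ge3$, then $\mathrm{TC}(X)\ge3$. No upper bound on $q$ is needed.*

(b) *If in addition $q\le4p-4$, then $E_2'$ has no section.*

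(c) *If $q$ is even and $2a_2\ne0$, then $E_2'$ has no section.*

*Proof.* (a) The map $F_2(B)\to F_2(X)$ is $(2p+q-1)$-connected, so we may compute in $F_2(B)$. Sections of $E_2$ over $B\times B$ are unique up to homotopy. By Lemmas 1 and 2, every stable obstruction on the top cell of $X\times B$ has the form
$$\theta+mU,\qquad\text{where }\theta=\Phi(H(\alpha)*u).$$

The quadratic term of $H(\alpha)$ is $\pm a_2u_0u_1$. By Lemma 1(c) and (4), the coefficient of $z$ in $\theta+mU$ is
$$\pm(2+(-1)^p)a_2=\pm3a_2.$$

To detect the other $a_i$, apply $\rho(g_0,g_1,g_2)=(g_0g_1^{-1},g_1g_2^{-1})$. This map is invariant under diagonal right translation, so it kills $mU$. Its composites with the three maps of Lemma 1(b) send $(x_0,x_1;y)$ to
$$(x_0x_1^{-1},\,x_1),\qquad(x_0x_1^{-1},\,x_1y^{-1}x_1^{-1}),\qquad(x_0y^{-1}x_0^{-1},\,x_0x_1^{-1}).$$
The first is independent of $y$ and contributes zero.

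Conjugation by $u^i$ is $\mathrm{ad}(u)^i$. The class $\mathrm{ad}(u)u$ is a multiple of $u^2$, and $\mathrm{ad}(u)^2u=0$. So the third map contributes only terms whose first factor is $u$ or $u^2$. The second contributes $\pm\delta_*H(\alpha)\otimes u$, where $\delta(x_0,x_1)=x_0x_1^{-1}$, together with terms whose second factor is $u^2$. By Lemma 2(c),
$$\delta_*H(\alpha)=\pm\sum_i a_i\big(\mathrm{ad}(u)^{i-1}u-u^i\big).$$
Thus for $i\ge3$, the coefficient of $u^i\otimes u$ in $\rho_*\theta$ is $\pm a_i$. Under either hypothesis, $\theta+mU\neq0$ for every $m$.

(b) By (2), every section of $E_2'$ over $Z_2$ comes from $E_2$. So it suffices to show that each $\theta+mU$ remains nonzero in $F_2(C)$.

Its image under $\varepsilon_2$ is $\pm3a_2$ in $\pi^s_{p+q+1}(X^{\wedge3})=\pi^s_{q-2p+1}$. This settles the case $3a_2\ne0$. If $a_3\ne0$, then $p$ is odd by (4), and (3) applies.

(c) Let $x_1,x_2:X\times X\to X$ be the projections, regarded as stable maps. Let $y_1,y_2$ be their composites with the pinch map to $S^{q+1}$. The classes $x_1-x_2$ and $y_1-y_2$ come from $C$. If $E_2'$ has a section, then $X\times X\to C$ factors through a space of category at most 2, so any product of three such classes vanishes.

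We have $x_iy_i=0$ for dimension reasons, and $x_i^2=\pm a_2y_i$. Since $q+1$ is odd, $y_2y_1=-y_1y_2$. Therefore
$$(x_1-x_2)^2(y_1-y_2)=x_2^2y_1-x_1^2y_2=\pm2a_2\,y_1y_2.$$
Here $y_1y_2$ is the pinch map onto the top cell of $X\times X$. It embeds
$$\pi^s_{2q+2}(X\wedge X\wedge S^{q+1})=\pi^s_{q-2p+1}$$
in the group of stable maps out of $X\times X$, because $\dim\Sigma Z_3<2p+q+1$. So the product is nonzero. ∎

## 4. The value 4

**Proposition 4.** *Let $q\le4p-4$. Then:*

* *$\mathrm{TC}(X)\le3$ if and only if $a_3^2=0$ and $6a_2^2\in a_1(3N+N_0)$;*
* *$\mathrm{cat}(C)\le3$ if and only if $a_3^2=0$ and $6a_2^2\in a_1N$.*

*Proof.* The fibres $F_3(X)$ and $F_3(C)$ are $(4p-2)$-connected. So their homotopy groups in degree $2q+1$ are stable, and sections over $Z_2$ are unique up to homotopy.

Lemma 1 gives a section of $E_3$ over $Z_3$ with obstruction $o=\Phi(H(\alpha)*H(\alpha))$. All other sections over $Z_3$ arise by altering this one on the two top cells by elements of $\pi_{p+q+1}F_3(X)=Nz$. By (2), every section of $E_3'$ over $Z_3$ comes from one of these.

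The space $F_3(X)$ is obtained from $F_3(B)$ by attaching four cells of dimension $3p+q$, along the classes $\pm b(u_i)z$. The remaining cells have dimension at least $4p+q-1\ge2q+3$. Hence
$$\ker\big(\pi^s_{2q+1}F_3(B)\to\pi^s_{2q+1}F_3(X)\big)=\sum_{i=0}^3b(u_i)Nz.\tag{8}$$

*Case 1: $p$ is even.* Here $a_3=0$ and $b(u)=a_1+a_2u$. By Lemmas 1(c) and 2(c), $o=\pm6a_2^2z$.

Since $\chi u=-u$ and $\chi (u^2)=-u^2$, the map $\chi$ fixes $z$ and $Uz$. By Lemma 2(b), the set of all obstructions is $o+b(U)Nz$. Now
$$b(U)=\sum_{i=0}^3b(u_i)-3a_1.$$
So by (8), the set of obstructions in $\pi_{2q+1}F_3(X)$ is $(\pm6a_2^2+3a_1N)z$.

Again by (8), for $r\in\pi^s_{2q-4p+2}$ the class $rz$ vanishes in $F_3(X)$ exactly when $r\in a_1N_0$. This gives the criterion for $\mathrm{TC}$.

Suppose that one of these obstructions vanishes in $F_3(C)$. The kernel of $\pi^s_{2q+2}(S^{4p})\to\pi^s_{2q+2}(X^{\wedge4})$ is $a_1N$, so applying $\varepsilon_3$ gives $6a_2^2\in a_1N$.

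Conversely, if $6a_2^2=a_1m$, then $\pm2a_1mz$ is one of the obstructions. In $\pi^s_*\Omega C$ we have $a(u)=0$, so $2a_1u=-2a_2u^2=0$ by (5). This obstruction therefore vanishes in $F_3(C)$. Now use (1).

*Case 2: $p$ is odd.* By (4), $2a_2=0$ and $a_2a_3=0$, so both stated conditions reduce to $a_3^2=0$. By Lemma 2(c) and $3a_3=0$,
$$H(\alpha)=\pm\big(a_2u_0u_1+a_3\,e(u_0,u_1)\big),\qquad e(x,y)=xy(y-x).$$
The signed number of $(2,2)$-shuffles is 2, so the $a_2^2$ term of $o$ vanishes. The six paths of Lemma 1(b) form three mirror pairs. They give $o=\pm2a_3^2\varphi$, where
$$\begin{aligned}\varphi={}&e(u_0,u_1)\,e(u_0+u_1+u_2,u_3)-e(u_0,u_1+u_2)\,e(u_0+u_1,u_2+u_3)\\&+e(u_0,u_1+u_2+u_3)\,e(u_0+u_1,u_2).\end{aligned}$$
If $a_3^2=0$, then $o=0$, and both invariants are at most 3.

Conversely, suppose that $E_3'$ has a section. Invert 2, so that $b(u)=a_1+a_3u^2$. By (3), (8) and Lemma 2(b), there is a polynomial identity
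$$2a_3^2\varphi=b(U)mz+\sum_i b(u_i)m_iz,\qquad m,m_i\in N[\tfrac12].$$
Evaluate it at $(1,-1,1,-1)$ and at $(1,1,-1,-1)$. At both points $U=0$, $u_i^2=1$ and $z=1$, so the right side takes the same value. The values of $\varphi$ are 4 and 12. Hence $16a_3^2=0$ with 2 inverted. Since $3a_3=0$, it follows that $a_3^2=0$. ∎

## 5. Hopf invariants of order three

**Proposition 5.** *If $q\le4p-4$ is odd and $a_2$ has order 3, then $\mathrm{TC}(X)\le2$ and $\mathrm{cat}(C)\le2$.*

The obstruction on the top cell of $X\times X$ is now a secondary one, and it need not lie in the stable range. We factor it through a complex that does lie in the stable range, and then use the symmetry of $X\times X$.

*Proof.* By (4), $p$ is even. The stem of $a_2$ is even and contains 3-torsion, so it is at least 10. Hence $p\ge8$. Write $F=F_2(X)$.

**Step 1: a suspension mapping to $X$.** The stem of $a_2$ is at most $2p-4<4p-10$. So it lies in the 3-primary stable range of $S^{2p-5}$ [T, Chapter XIII].

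The Whitehead square $w=[\iota,\iota]$ has Hopf invariant $\pm2$. Choose $g\in\pi_q(S^{2p-1})$, a fourfold suspension of an element of order 3, such that $wg$ and $\alpha$ have the same second James–Hopf invariant. The EHP sequence gives
$$\alpha=\Sigma\beta+wg,\qquad\beta\in\pi_{q-1}(S^{p-1}).$$

Let $M=S^{2p-2}\cup_3e^{2p-1}$. Then $g$ lifts through the pinch map to a double suspension $\tilde g:S^q\to M$. Put
$$V=S^p\vee M,\qquad f=\Sigma\beta+\tilde g:S^q\to V,\qquad\phi=(1,w\circ\mathrm{pinch}):V\to B.$$
We may take $\alpha=\phi f$. Write $V=\Sigma V'$ and $f=\Sigma f'$, and put $K=V'\cup_{f'}e^q$ and $\Lambda=\Sigma K$. Then $X$ is the pushout $B\cup_V\Lambda$. Let $k:K\to G$ be adjoint to $\Lambda\to X$.

The second James–Hopf invariant of $f'$ is that of $\beta$. Stably it is killed by 2, by (4) applied to $S^{p-1}$. So the reduced diagonal of $K$ is stably null after inverting 2. Consequently, with 2 inverted, the stable class of $k$ is primitive and $\chi k=-k$.

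**Step 2: a section over $Z_3$.** The class $H(\phi)$ is trivial on $S^p$. For dimension reasons it factors through the bottom sphere $u_0u_1$ of $F_1(B)$.

By (7) and Lemma 1(c), the pullbacks of $s_{B,B}$ and $s_{\Lambda,B}$ to $V\times B$ differ by three times a stable map out of $M\wedge B$. This is zero, because the identity of $M$ has stable order 3 and $[V\wedge B,F]$ is stable. So the two sections glue to a section over $X\times B$.

Doing the same on $B\times X$ gives a section $s$ of $E_2$ over $Z_3$. Its pullbacks to $\Lambda\times B$ and $B\times\Lambda$ are homotopic to $s_{\Lambda,B}$ and $s_{B,\Lambda}$. Let $o\in\pi_{2q+1}F$ be its obstruction.

**Step 3: $\chi o=-o$ after inverting 2.** Pull $s$ back to $(V\times\Lambda)\cup(\Lambda\times V)$. Use the homotopies of Step 2 to identify it with $s_{\Lambda,\Lambda}$ over $\Lambda\vee\Lambda$.

We have $\Lambda\times\Lambda=(\Lambda\vee\Lambda)\cup C(K*K)$. Trivialize $E_2$ over this cone so that $s_{\Lambda,\Lambda}$ is constant. Then $s$ becomes a map
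$$\Theta:T=(V\wedge\Lambda)\cup(\Lambda\wedge V)\longrightarrow F.$$
We have $o=\pm\Theta\psi$, where $\psi:S^{2q+1}\to T$ attaches the top cell of $\Lambda\wedge\Lambda=\Sigma(K*K)$.

The map $\psi$ is a suspension, so composition with it is additive. Also $[T,F]$ is stable, since $\dim T=2p+q\le6p-4$. It therefore suffices to prove that $(1+\chi)\Theta=0$ stably, with 2 inverted.

By (7), the restriction of $\Theta$ to $V\wedge\Lambda$ is $\pm\Phi(H(\phi)*k)$. By Lemma 1(c), this is a sum of maps that factor through
$$u\otimes u\otimes k,\qquad u\otimes k\otimes u,\qquad k\otimes u\otimes u.$$
On each of these, $\chi$ acts by $-1$. The same holds on $\Lambda\wedge V$. By Mayer–Vietoris, $(1+\chi)\Theta$ factors through $\Sigma(V\wedge V)$.

This complex has dimension $4p-1$. So a stable map from it to $F$ involves only the spheres $z$ and $u_iz$, on which $\chi$ again acts by $-1$. Thus $2(1+\chi)\Theta=(1+\chi)^2\Theta=0$, as required.

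**Step 4: the obstruction can be removed.** We have $\pi_{q+1}F=Nz$, and $m\mapsto mU$ is injective on this group. By Lemma 2(a),
$$\text{any two sections over }Z_3\text{ are homotopic over }Z_2.\tag{9}$$
So every section over $Z_3$ is obtained by altering $s$ by some $m\in(\pi_{p+q+1}F)^2$. Write its obstruction as $o+d(m)$.

The function $d$ is additive. Indeed, let $S$ be a wedge of two $(p+q+1)$-spheres. The coaction $Z_3\to Z_3\vee S$ changes the attaching map of the top cell by an element of
$$\ker\big(\pi_{2q+1}(Z_3\vee S)\to\pi_{2q+1}Z_3\big)=\pi_{2q+1}\big(S\wedge(\Omega Z_3)_+\big).$$
The class $d(m)$ is the image of this element under $(s,m)$. The displayed group is stable, hence additive in $S$.

We show that $o\in\operatorname{im}d$. Interchanging the factors of $X\times X$ turns $s$ into another section. Its obstruction is $\chi o$, because the interchange has degree $(-1)^{q+1}=1$ on the top cell. So $o-\chi o\in\operatorname{im}d$. By Step 3, $2^ro\in\operatorname{im}d$ for some $r$.

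Next let $X'=B\cup_{3\alpha}e^{q+1}$. This is a suspension, since $3\alpha=\Sigma(3\beta)$. It maps to $X$ with degree 3 on the top cell. The pullback of $s$ has obstruction $9o$. Statement (9) holds for the pulled-back fibration, with the same proof, and the corresponding homomorphism $d'$ satisfies $d'(3m)=9d(m)$.

The section $s_{X',X'}$ is defined on all of $X'\times X'$, so $9o+d'(m)=0$ for some $m$. Therefore $27o=-9d(m)\in\operatorname{im}d$. It follows that $o\in\operatorname{im}d$. So $E_2$ has a global section $\bar s$, and $\mathrm{TC}(X)\le2$.

**Step 5: the diagonal.** Over the diagonal, $\bar s$ differs from the constant section by an element $m\in\pi_{q+1}F=Nz$. The diagonal deforms into $Z_2$, so by (9), $m$ does not depend on the choice of $\bar s$.

Interchanging the factors gives $m=\chi m=-m$. Pulling back to $X'$ and using (6) and (9) gives $3m=0$. Hence $m=0$, and $\mathrm{cat}(C)\le2$. ∎

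## 6. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* The rational zero-divisors of degrees $p$ and $q+1$ come from $C$ and have nonzero product. So both invariants are at least 2. Also $\mathrm{TC}(X)\le2\,\mathrm{cat}(X)\le4$, and then $\mathrm{cat}(C)\le4$ by (1).

Suppose that $a_2=a_3=0$. Then $H(\alpha)$ is stably trivial by Lemma 2(c), and hence trivial because $q\le4p-4$. So $J^1P$ has a section over $X$, and both invariants equal 2 by (6). The remaining case of part 1 is Proposition 5.

Outside part 1, either $a_3\ne0$, or $3a_2\ne0$, or $q$ is even and $a_2$ has order 3. In each case Proposition 3 shows that both invariants are at least 3. Proposition 4 completes the proof. ∎

*Proof of Corollary B.* Suppose that the invariants differ. Then $6a_2^2$ lies in $a_1N$ but not in $3a_1N$. In particular $2a_2^2\ne0$. So $p$ is even by (4), and $q$ is odd by graded commutativity.

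Thus $N$ is an odd stem with $N\ne3N$, which forces $q-3p+2\ge3$. Finally, an element of $a_1N$ of order prime to 3 lies in $3a_1N$. So the order of $6a_2^2$ is divisible by 3, and that of $a_2^2$ is divisible by 9. ∎

## 7. Proof of Theorem C

We use the following facts from [T].

* The class $\nu_4\in\pi_7(S^4)$ has Hopf invariant one.
* The class $\sigma'\in\pi_{14}(S^7)$ has Hopf invariant $\eta_{13}$ and stable class $2\sigma$ (Lemma 5.14).
* $\pi_4^s=\pi_5^s=0$, and $\eta^3$ is nonzero and divisible by 2.

Put $\alpha_0=\nu_4\sigma'$, so that $\alpha=\alpha_0\eta^2$. The idea is that $H(\alpha)$ is stably nontrivial but becomes stably trivial in $F_1(C)$. Iwase [I] and Stanley [St] used stably trivial Hopf invariants in a similar way to lower the category of products.

### The value of TC

The map $\Omega\nu_4$ is multiplicative, and it sends the generator to $v=\nu u\pm u^2$. So the adjoint of $\alpha_0$ has stable class $2\sigma v+\eta v^2$. Since $\eta\nu=0$,
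$$a_2(\alpha_0)=\pm2\sigma,\qquad a_3(\alpha_0)=0,\qquad a_4(\alpha_0)=\eta,$$
and the higher invariants vanish. Thus $a_4(\alpha)=\eta^3\ne0$, and $\mathrm{TC}(X)\ge3$ by Proposition 3(a).

On the other hand, $H(\alpha)=H(\alpha_0)\eta^2$. So $\Phi(H(\alpha)*H(\alpha))$ factors through $\eta^2*\eta^2\in\pi_{33}(S^{29})=0$. By Lemma 1(a), $\mathrm{TC}(X)=3$.

Rational zero-divisors give $\mathrm{cat}(C)\ge2$. It remains to prove that $\mathrm{cat}(C)\le2$.

### Step 1: a complex on which the Hopf invariant dies

Let $H_C\in\pi_{14}F_1(C)$ be the image of $H(\alpha_0)$. By Lemma 2(c), its stable class is
$$\pm2\sigma\,(u\otimes u)+\eta\zeta,\qquad\zeta=u^3\otimes u+u^2\otimes u^2+u\otimes u^3.$$
By (5), $2\zeta=0$. So $H_C$ factors stably through
$$(2,i\eta):S^{14}\to S^{14}\vee(S^{13}\cup_2e^{14}),$$
where $i$ is the inclusion of the bottom cell of the Moore space. Put
$$V_1=S^{13}\vee(S^{12}\cup_2e^{13}),\qquad V=V_1\cup_{(2,i\eta)}e^{14},$$
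and let $\varpi:V\to S^{14}$ collapse $V_1$. Then $H_C\varpi$ is stably null. Since $\Sigma^4V$ has dimension 18 and $\Sigma^4F_1(C)$ is 10-connected,
$$\Sigma^4(H_C\varpi)\simeq*.\tag{10}$$
As $2\eta^2=0$ and $i\eta^3=0$, there is a map $f:S^{16}\to V$ with $\varpi f=\eta^2$.

### Step 2: a stable calculation

We claim that
$$f*f:S^{33}\to(V*V)/(V_1*V_1)\text{ is null.}\tag{11}$$
This is a stable question. Desuspend $V$ twelve times, so that $V_1=S^1\vee S/2$, $V/V_1=S^2$ and $f\in\pi_4V$. Here $S/2=S^0\cup_2e^1$. There is a cofibre sequence
$$\Sigma^2V_1\vee\Sigma^2V_1\to(V\wedge V)/(V_1\wedge V_1)\to S^4.$$
Since $\pi^s_4=\pi_5^s=0$, the projections to $V\wedge S^2$ and $S^2\wedge V$ identify $\pi_8$ of the middle term with $\pi_6V\oplus\pi_6V$. Both projections send $f\wedge f$ to $f\eta^2$.

The group $\pi_6V$ embeds in $\pi_6(V/S^1)$, because $\pi_5^s=0$. The pinch map induces an isomorphism $\pi_5(V/S^1)\cong\pi_3^s$, because $\pi_5(S/2)=0$ and $\eta\pi_3^s=0$. This isomorphism sends $f\eta$ to $\eta^3$. So $f\eta$ is divisible by 2 in $\pi_5(V/S^1)$, and therefore $f\eta^2=0$. This proves (11).

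### Step 3: a section over a product

Let $L=S^4\vee(S^{14}\cup_{\eta^2}e^{17})=\Sigma K$, which is a fourfold suspension. Map $L$ to $X$ by the inclusion on $S^4$, by $\alpha_0$ on $S^{14}$, and with degree one on $e^{17}$. Let $k:K\to G$ be the adjoint of this map.

Put $g=\alpha_0-\iota_{14}\in\pi_{14}L$. It has a canonical null-homotopy in $X$. Coning $f$ and $\varpi$ gives maps
$$Y_2=L\cup_{g\varpi f}e^{17}\longrightarrow Y_1=L\cup_{g\varpi}CV\longrightarrow Y_0=L\cup_ge^{15}\longrightarrow X.$$

The 17-cell of $L$ gives a homotopy $g\eta^2\simeq\alpha$, and hence a map $X\to Y_2$. Its composite to $X$ has degree $\pm1$ on both cells. So $Y_2\to X$ has a homotopy section.

Put $W_r=(Y_r\vee Y_r)\cup(L\times L)$. The obstruction to extending $\kappa_L$ over $Y_0$ is $\pm H(\alpha_0)$. Lemma 1(a) gives a section of $E_2$, and hence of $E_2'$, over $W_0$. It equals $s_{L,L}$ on $L\times L$. Pull this section of $E_2'$ back to $W_1$.

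Its obstruction on $CV\times CK$ is the image of $\pm\Phi(H(\alpha_0)\varpi*k)$ in $F_2(C)$. By naturality of $\Phi$ for $\Omega X\to\Omega C$, this factors through
$$(H_C\varpi)*1_K\simeq(H_C\varpi)\wedge1_L,$$
which is null by (10). The same holds on $CK\times CV$. So the section of $E_2'$ extends over $(Y_1\times L)\cup(L\times Y_1)$.

Let $\omega:V*V\to F_2(C)$ be the remaining obstruction. The subspace $V_1*V_1$ maps into $Y_1\vee Y_1$, where the section is pulled back from $Y_0\vee Y_0$. Since $\varpi(V_1)$ is a point, $\omega|_{V_1*V_1}$ factors through the join of two points, and so it is null.

Thus $\omega$ factors through $(V*V)/(V_1*V_1)$, and $\omega\circ(f*f)$ is null by (11). We obtain a section $s$ of $E_2'$ over $Y_2\times Y_2$, whose restriction to $W_2$ is pulled back from $W_0$.

### Step 4: the diagonal

The pairs $(Y_r\times Y_r,W_r)$ for $r=0,2$ are 18-connected, and $\dim Y_r=17$. So the diagonals deform into $W_r$, uniquely up to homotopy. The section over $W_0$ therefore determines a map $m:Y_0\to F_2(C)$. The restriction of $s$ to the diagonal is homotopic to the composite of $m$ with $Y_2\to Y_0$.

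By (6), $m$ is null on $L$. So it factors through a map $m_0:Y_0/L=S^{15}\to F_2(C)$. The restriction of $s$ to the diagonal then factors through $m_0\eta^2\in\pi_{17}F_2(C)$, and this group is stable.

Stably, the 8-skeleton of $\Omega C$ is $S^3\vee(S^6\cup_2e^7)$, with the 7-cell attached along $\pm2u^2$. So the 16-skeleton of $F_2(C)$ is
$$S^{11}\vee\bigvee_3(S^{14}\cup_2e^{15}).$$
Since $\pi_4^s=0$, the group $\pi_{15}F_2(C)$ is generated by the three classes $i\eta$. As $i\eta^3=0$, we get $m_0\eta^2=0$.

Hence $s$ descends to a lift of $C_{Y_2}\to C$ through the second Ganea fibration of $C$. The map $C_{Y_2}\to C$ has a homotopy section, because $Y_2\to X$ has one. Therefore $\mathrm{cat}(C)\le2$. ∎
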